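# A short proof of the incompressible limit from two-fluid Euler–Maxwell to extended MHD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Besse and Cheverry proved that, for prepared periodic data, the two-fluid Euler–Maxwell system converges at low Mach number to a slow limit model, and that this model is equivalent to incompressible extended magnetohydrodynamics (XMHD). We give a short proof of their theorem. It computes no projector and uses no spectral decomposition or time averaging. It also gives an error estimate.

## 1. Known results and what is new

XMHD goes back to Lüst's formal derivation [10]. Burby [4] obtained extended MHD models by formal slow-manifold reduction, and Peng and Wang [12] justified a one-fluid analogue, the limit to electron MHD. Besse and Cheverry proved local well-posedness of XMHD in [2] and the limit theorem discussed here in [1, Theorem 1]. Their sequel [3], on unprepared data, quotes this theorem from [1]. I know of no other proof.

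The proof in [1] constructs orthonormal bases of the kernel of the singular operator $L$, one Fourier mode at a time. It assembles a $14\times14$ projector, applies it to each nonlinear term, compares the resulting "effective" model with the slow limit model, and recombines the components into XMHD. Convergence comes from Schochet's filtering method [13] and an averaging lemma for almost periodic functions.

We replace these steps by three observations.

1. The XMHD unknowns are linear differential expressions in the two-fluid unknowns. Up to a gradient, these expressions vanish on the range of $L$. Applying them to the equations gives XMHD directly.
2. Conversely, an XMHD solution leaves a residual $LW$ in the two-fluid equations, and $W$ can be read off by inspection.
3. Comparing a solution with its own time translates gives compactness, however slowly the data converge.

What is new is this proof and the error estimate (9), which is not in [1]. No result of [1], [2] or [13] is used. In particular, existence and uniqueness for XMHD are proved along the way.

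The computation in Lemma 1 uses the classical canonical vorticities of the two species, whose role in XMHD is explained in [5, 9]. The uniform bound and the use of a corrector follow Klainerman and Majda [7, 8]. The third observation is a finite-difference version of their bound on the time derivative.

## 2. Setting and statement

We work on $\mathbb T^3$ and fix a real $s>5/2$. The species $a\in\{e,i\}$ have masses $m_a>0$, charges $q_e=-1$ and $q_i=1$, and smooth pressure laws with $p_a'>0$ on $(0,\infty)$. As in [1], a general charge number $Z$ is reduced to $1$ by replacing $\mathrm n_i,m_i,p_i$ with $Z\mathrm n_i,m_i/Z,p_i(\cdot/Z)$. The system is

$$
\begin{aligned}
&\partial_\tau \mathrm n_a+\nabla\cdot(\mathrm n_a\mathrm v_a)=0,\\
&m_a(\partial_\tau+\mathrm v_a\cdot\nabla)\mathrm v_a+\mathrm n_a^{-1}\nabla p_a(\mathrm n_a)=q_a(\mathrm E+\mathrm v_a\times \mathrm B),\\
&\partial_\tau \mathrm E-\nabla\times \mathrm B=\mathrm n_e\mathrm v_e-\mathrm n_i\mathrm v_i,\qquad
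\partial_\tau \mathrm B+\nabla\times \mathrm E=0 .
\end{aligned}\tag{1}
$$

It propagates Gauss's laws $\nabla\cdot\mathrm B=0$ and $\nabla\cdot \mathrm E=\mathrm n_i-\mathrm n_e$. Fix a background density $\underline n>0$, put $t=\varepsilon\tau$, and write

$$(\mathrm n_a-\underline n,\mathrm v_a,\mathrm E,\mathrm B)(\tau)=\varepsilon\,U_\varepsilon(t),\qquad U_\varepsilon=(n_a,v_a,E,B).$$

An entry indexed by $a$ always stands for both species.

### The symmetric form

Put $\theta_a(y)=\sqrt{p_a'(y)/p_a'(\underline n)}$, $k_a=p_a'(\underline n)/(m_a\underline n)$, and

$$r_a=\frac{\underline n}{\varepsilon}\int_{\underline n}^{\underline n+\varepsilon n_a}\theta_a(y)\,\frac{dy}{y},\qquad
\gamma_a=\frac{\theta_a(\underline n+\varepsilon n_a)-1}{\varepsilon},\qquad V_\varepsilon=(r_a,v_a,E,B).$$

Both $n_a$ and $\gamma_a$ have the form $f(\varepsilon r_a)/\varepsilon$, with $f$ smooth near $0$ and $f(0)=0$. They are therefore smooth functions of $(\varepsilon,r_a)$ for small $|\varepsilon r_a|$. This includes $\varepsilon=0$, where $n_a=r_a$. By Taylor's formula,

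$$V_\varepsilon-U_\varepsilon=O(\varepsilon)\ \text{ in }H^s\quad\text{whenever either family is bounded in }H^s. \tag{2}$$

System (1) becomes

$$\partial_tV_\varepsilon+N_\varepsilon(V_\varepsilon)=\varepsilon^{-1}LV_\varepsilon, \tag{3}$$

where

$$
LV=\begin{pmatrix}-\underline n\,\nabla\cdot v_a\\ -k_a\nabla r_a+\frac{q_a}{m_a}E\\ \nabla\times B-\underline n(v_i-v_e)\\ -\nabla\times E\end{pmatrix},\qquad
N_\varepsilon(V)=\begin{pmatrix}v_a\cdot\nabla r_a+\underline n\gamma_a\nabla\cdot v_a\\ v_a\cdot\nabla v_a+k_a\gamma_a\nabla r_a+\frac{q_a}{m_a}B\times v_a\\ n_iv_i-n_ev_e\\ 0\end{pmatrix}.
$$

Give $L^2$ the inner product $\langle\cdot,\cdot\rangle$ with norm

$$\|V\|^2=\int_{\mathbb T^3}\Big(\sum_a m_a\big(k_ar_a^2+\underline n|v_a|^2\big)+|E|^2+|B|^2\Big)\,dx .$$

For these weights $L$ is skew-symmetric, and

$$N_\varepsilon(V)=A_\varepsilon(V)\cdot\nabla V+F_\varepsilon(V),\qquad A_\varepsilon\cdot\nabla=\sum_jA_\varepsilon^j\partial_j,$$

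with symmetric matrices $A^j_\varepsilon$. Both $A_\varepsilon^j$ and $F_\varepsilon$ are smooth in $(\varepsilon,V)$. In orthonormal coordinates, (3) is the symmetrization used in [1].

### The two limit systems

Let $P$ be the orthogonal projector onto $\ker L=\{V\in L^2: LV=0\text{ in distributions}\}$. Skew-symmetry gives $\ker L=L(H^1)^\perp$, so

$$\ker P=\overline{L(H^1)}. \tag{4}$$

Let $P_e$ be the orthogonal projector onto the elements of $\ker L$ that satisfy $\nabla\cdot B=0$ and $\nabla\cdot E=r_i-r_e$. The *slow limit model* is

$$LU=0,\qquad \partial_tU+PN_0(U)=0. \tag{SLM}$$

Set

$$M=m_e+m_i,\qquad \mu=\frac{m_em_i}{M},\qquad \kappa=\frac{m_i-m_e}{M},\qquad b=\frac{\mu}{\underline n}.$$

Incompressible *XMHD* is the following system for $(u,B^*)$, with a periodic pressure $\Pi$:

$$\partial_tu+u\cdot\nabla u+M^{-1}B^*\times w+\nabla \Pi=0, \tag{5a}$$

$$\partial_tB^*+\nabla\times\big(B^*\times(u-\kappa w)+\mu\,(\nabla\times u)\times w\big)=0, \tag{5b}$$

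$$\nabla\cdot u=\nabla\cdot B^*=0,\qquad B=(1-b\Delta)^{-1}B^*,\qquad w=\underline n^{-1}\nabla\times B. \tag{5c}$$

This is the system of [1], whose constants are $\underline\rho=\underline nM$, $d_i=m_i-m_e$ and $d_e^2=m_em_i$.

A *solution* means a distributional solution with $U\in L^\infty_tH^s$ for SLM, and with $(u,B^*)\in L^\infty_t(H^s\times H^{s-1})$ for XMHD. The equations then give $\partial_tU\in L^\infty_tL^2$ and, since $H^{s-1}$ is an algebra, $\partial_t(u,B^*)\in L_t^\infty(H^{s-1}\times H^{s-2})$. So initial values make sense.

A datum $U^0\in H^s$ is *prepared* if, for some constant $\bar n\in\mathbb R$,

$$U^0=(\bar n,v_a^0,0,B^0),\qquad \nabla\cdot v_a^0=\nabla\cdot B^0=0,\qquad \nabla\times B^0=\underline n\,(v_i^0-v_e^0). \tag{6}$$

In particular $LU^0=0$.

**Theorem.** *Let $U_\varepsilon(0)\to U^0$ in $H^s$, with $U^0$ prepared. There is $T>0$ such that, for small $\varepsilon$, the solutions $U_\varepsilon$ exist and are uniformly bounded in $C([0,T];H^s)$. For every such $T$, the following hold.*

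**(i)** *SLM has a unique solution $U$ on $[0,T]$ with $U(0)=U^0$, and $U_\varepsilon\to U$ in $C([0,T];H^\sigma)$ for all $\sigma<s$.*

**(ii)** *Every solution of SLM with $\nabla\cdot B(0)=0$ gives a solution of XMHD through*

$$u=\frac{m_ev_e+m_iv_i}{M},\qquad B^*=(1-b\Delta)B. \tag{7}$$

**(iii)** *XMHD has a unique solution $(u,B^*)$ on $[0,T]$ with the initial value obtained from $U^0$ by (7). The limit in (i) is*

$$U=\Big(\bar n,\ \ u+\frac{q_ab}{m_a}\nabla\times B,\ \ 0,\ \ B\Big),\qquad B=(1-b\Delta)^{-1}B^*. \tag{8}$$

*In particular $U=PU=P_eU$.*

**(iv)** *For $0\le\sigma<s$,*

$$\sup_{[0,T]}\|U_\varepsilon-U\|_{H^\sigma}\le C\big(\varepsilon+\|U_\varepsilon(0)-U^0\|\big)^{1-\sigma/s}. \tag{9}$$

Parts (i)–(iii) are Theorem 1 of [1], and (8) is the map called $\mathfrak I$ there. The statements differ in two details.

* In [1] the magnetic datum is $B^0=\underline n\nabla\times\Delta^{-1}(v_e^0-v_i^0)$, where $\Delta^{-1}$ presupposes a mean-zero argument. This is the case $\int B^0=0$ of (6).
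* In [1] the initial value of $B^*$ is printed as $(1-\Delta)^{-1}B^0$. This is a misprint: the conclusion (8) at $t=0$ forces the value $(1-b\Delta)B^0$.

## 3. Equivalence of SLM and XMHD

For any field $X=(X_{r_a},X_{v_a},X_E,X_B)$, define

$$u[X]=\frac{m_eX_{v_e}+m_iX_{v_i}}{M},\qquad w[X]=X_{v_i}-X_{v_e},\qquad B^*[X]=X_B+\mu\nabla\times w[X].$$

The velocity components are recovered by

$$X_{v_a}=u[X]+\frac{q_a\mu}{m_a}\,w[X]. \tag{10}$$

Consider the closed subspace

$$\mathcal Y=\{X\in L^2:\ u[X]\text{ is a gradient and }B^*[X]=0\}.$$

**Lemma 1.**

(a) *$\ker P\subset\mathcal Y$.*

(b) *Let $V\in L_t^\infty H^s\cap W_t^{1,\infty}L^2$. The fields $(u,w,B^*)=(u[V],w[V],B^*[V])$ satisfy (5a) and (5b), for some $\Pi$, if and only if $\partial_tV+N_0(V)\in\mathcal Y$ for almost every $t$.*

*Proof.* Write $\equiv$ for equality modulo gradients.

(a) Let $X\in H^1$. Since $(LX)_{v_a}\equiv q_aX_E/m_a$, we have $u[LX]\equiv0$ and $\mu\, w[LX]\equiv X_E$. Hence

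$$B^*[LX]=-\nabla\times X_E+\nabla\times X_E=0.$$

So $L(H^1)\subset\mathcal Y$, and (4) gives the claim.

(b) Put $\omega=\nabla\times u$ and $N=N_0(V)$. The term $\gamma_a\nabla r_a$ is a gradient, because $\gamma_a$ is a function of $r_a$. The identity $v\cdot\nabla v\equiv(\nabla\times v)\times v$, followed by (10), gives

$$N_{v_a}\equiv\Big(\nabla\times v_a+\frac{q_a}{m_a}B\Big)\times v_a=\Big(\omega+\frac{q_a}{m_a}B^*\Big)\times v_a .$$

Sum over $a$, first with weights $m_a/M$ and then with weights $\mu q_a$. Since

$$\mu\Big(\frac{v_e}{m_e}+\frac{v_i}{m_i}\Big)=\frac{m_iv_e+m_ev_i}{M}=u-\kappa w,$$

the two sums are

$$u[N]\equiv u\cdot\nabla u+M^{-1}B^*\times w,\qquad \mu\,w[N]\equiv\mu\,\omega\times w+B^*\times(u-\kappa w).$$

Also $N_B=0$, so $B^*[N]=\mu\nabla\times w[N]$. Thus (5a) says $u[\partial_tV+N]\equiv0$, and (5b) says $B^*[\partial_tV+N]=0$. ∎

The same computation applies to $N_\varepsilon$. So (5a) and (5b) hold exactly for every solution of (3), and the limit only has to supply the constraints (5c).

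**Proposition 2.**

(a) *Part (ii) of the Theorem holds, on any time interval.*

(b) *For every XMHD solution and every constant $\bar n$, formula (8) defines a solution of SLM.*

*Proof.* (a) If $U$ solves SLM, then $\partial_tU+N_0(U)=(1-P)N_0(U)\in\ker P$. By Lemma 1, the fields $(u,w,B^*)=(u[U],w[U],B^*[U])$ satisfy (5a) and (5b).

The equation $LU=0$ gives $\nabla\cdot u=0$ and $w=\underline n^{-1}\nabla\times B$. By (5b), $\nabla\cdot B=\nabla\cdot B^*$ is constant in time, hence zero. Therefore $B^*=B+b\nabla\times\nabla\times B=(1-b\Delta)B$. This proves (5c) and (7).

(b) The field $U$ in (8) lies in $L_t^\infty H^s\cap W_t^{1,\infty}H^{s-1}$. By (5c), it satisfies $LU=0$ and $(u[U],w[U],B^*[U])=(u,w,B^*)$. By Lemma 1(b), the residual

$$R=\partial_tU+N_0(U)\in L_t^\infty H^{s-1}$$

takes values in $\mathcal Y$. Write $u[R]=-\nabla\pi$ with $\int\pi=0$, and put $\mathcal E=\mu\,w[R]$. Then:

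* $R_{r_a}=0$, because $r_a$ is constant and $\nabla\cdot v_a=0$;
* $R_{v_a}=-\nabla\pi+q_a\mathcal E/m_a$, by (10);
* $R_E=\bar nw=(\bar n/\underline n)\nabla\times B$, because $E=0$ and $n_a=\bar n$;
* $R_B=-\nabla\times\mathcal E$, because $B^*[R]=0$.

Comparing with the formula for $L$, we see that

$$R=LW,\qquad W=\Big(\frac{\pi}{k_a},\ 0,\ \mathcal E,\ \frac{\bar n}{\underline n}B\Big)\in L_t^\infty H^1. \tag{11}$$

So $PR=0$ by (4). Since $PU=U$, this is SLM. ∎

## 4. Passage to the limit

We use three textbook facts; see [6], [11, Ch. 2] and [14, Chs. 13 and 16]. Put $\Lambda=(1-\Delta)^{1/2}$ and $\|V\|_{H^s}=\|\Lambda^sV\|$.

* *Local existence.* A smooth quasilinear symmetric hyperbolic system with $H^s$ data has a unique local solution in $C_tH^s\cap C_t^1H^{s-1}$. The solution continues as long as it stays bounded in $H^s$, with values in a compact subset of the domain of the coefficients.
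* *Composition.* If $f$ is smooth and $V$ is bounded in $H^s$, with values in a compact subset of the domain of $f$, then $f(V)$ is bounded in $H^s$. This also bounds the Taylor remainder in (2).
* *Commutators.* Uniformly over Friedrichs mollifiers $J$, one has $\|[J\Lambda^s,f]\nabla g\|_{L^2}\le C\|f\|_{H^s}\|g\|_{H^s}$. This is the Kato–Ponce estimate combined with Friedrichs' lemma.

Let $\|V\|_{H^s},\|V'\|_{H^s}\le K$, and let $\varepsilon,\varepsilon'\ge0$ be small in terms of $K$. The constants $C$ below may depend on $K$, but never on $\varepsilon$ or $\varepsilon'$. Since $H^s\subset C^1$, integration by parts gives

$$\langle LD,D\rangle=0,\qquad |\langle A_\varepsilon(V)\cdot\nabla D,D\rangle|\le C\|D\|^2\qquad(D\in H^1). \tag{12}$$

Since $\nabla V'$ is bounded, the mean value theorem gives

$$\big\|N_\varepsilon(V)-N_{\varepsilon'}(V')-A_\varepsilon(V)\cdot\nabla(V-V')\big\|\le C\big(|\varepsilon-\varepsilon'|+\|V-V'\|\big). \tag{13}$$

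Together these imply

$$|\langle N_\varepsilon(V)-N_\varepsilon(V'),\,V-V'\rangle|\le C\|V-V'\|^2. \tag{14}$$

**Step 1: a uniform bound.** Choose $K$ with $\|V_\varepsilon(0)\|_{H^s}\le K/2$ for small $\varepsilon$. Apply $J\Lambda^s$ to (3), noting that it commutes with $L$, and pair with $J\Lambda^sV_\varepsilon$. Use (12) and the composition and commutator estimates, integrate in time, and let $J\to1$. As long as $\|V_\varepsilon\|_{H^s}\le K$, this gives

$$\|V_\varepsilon(t)\|_{H^s}^2\le K^2/4+Ct .$$

So $V_\varepsilon$ exists and is bounded on an interval independent of $\varepsilon$, and by (2) the same holds for $U_\varepsilon$. From now on, $[0,T]$ is any interval on which these families are bounded in $H^s$. Constants may depend on $T$ and on that bound.

**Step 2: compactness.** Let $\delta_\varepsilon=\|V_\varepsilon(0)-U^0\|$, which tends to $0$ by (2). Since $LU^0=0$, the difference $D=V_\varepsilon-U^0$ satisfies

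$$\partial_tD=\varepsilon^{-1}LD-N_\varepsilon(V_\varepsilon).$$

The last term is bounded in $L^2$, so pairing with $D$ gives $\|D(h)\|\le\delta_\varepsilon+Ch$ for $0\le h\le T$.

Both $V_\varepsilon(\cdot+h)$ and $V_\varepsilon$ solve (3). By the skew-symmetry of $L$, (14) and Gronwall's lemma,

$$\|V_\varepsilon(t+h)-V_\varepsilon(t)\|\le e^{CT}\|V_\varepsilon(h)-V_\varepsilon(0)\|\le C(h+\delta_\varepsilon)\qquad(0\le t\le T-h).$$

Hence every sequence $V_{\varepsilon_j}$ with $\varepsilon_j\to0$ is equicontinuous in time with values in $L^2$. Indeed, $\delta_{\varepsilon_j}$ lies below any given threshold for all but finitely many $j$, and each remaining term is uniformly continuous.

The sequence is also bounded in $H^s$. By Rellich's theorem, the Arzelà–Ascoli theorem and interpolation, a subsequence converges in $C([0,T];H^\sigma)$ for every $\sigma<s$. Its limit $U$ lies in $L_t^\infty H^s$ and satisfies $U(0)=U^0$.

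**Step 3: the limit solves SLM.** Along this subsequence, (13) gives $N_\varepsilon(V_\varepsilon)\to N_0(U)$ in $C([0,T];L^2)$. Multiplying (3) by $\varepsilon$ and passing to the limit in distributions gives $LU=0$. Applying $P$ to (3) gives, by (4),

$$\partial_tPV_\varepsilon+PN_\varepsilon(V_\varepsilon)=0.$$

In the limit, $\partial_tU+PN_0(U)=0$.

**Step 4: uniqueness.** The difference $D=U-U'$ of two SLM solutions satisfies $PD=D$. By (14),

$$\tfrac12\tfrac{d}{dt}\|D\|^2=-\langle N_0(U)-N_0(U'),D\rangle\le C\|D\|^2 .$$

So an SLM solution is determined by its initial value, and the whole family $V_\varepsilon$ converges to $U$. By (2), so does $U_\varepsilon$. This proves **(i)**.

**Step 5: conclusion.** Part **(ii)** is Proposition 2(a). Applied to $U$, it produces an XMHD solution on $[0,T]$ with the required initial value.

Now take any XMHD solution with this initial value. By Proposition 2(b), the right side of (8) solves SLM. By (6) and (10), it equals $U^0$ at $t=0$. By Step 4, it equals $U$. This proves (8). It also proves uniqueness for XMHD, since then $(u,B^*)=(u[U],B^*[U])$.

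Finally, the field (8) lies in $\ker L$ and satisfies both Gauss laws, so $U=PU=P_eU$. This proves **(iii)** and completes the proof of the theorem of Besse and Cheverry. ∎

## 5. The error estimate

The field $W$ in (11) serves as a corrector, and this yields the additional statement (iv).

We know that $W\in L^\infty_tH^1$, and that $U$ is Lipschitz in time with values in $H^{s-1}\subset H^1$. By (13), $R=(1-P)N_0(U)$ is Lipschitz with values in $L^2$. The same then holds for $W$, by its definition and Poincaré's inequality for $\pi$. Thus $\partial_tW\in L_t^\infty L^2$.

Put $D=V_\varepsilon-U-\varepsilon W$. From (3), (11) and $LU=0$,

$$\partial_tD+N_\varepsilon(V_\varepsilon)-N_0(U)=\varepsilon^{-1}LD-\varepsilon\,\partial_tW .$$

By (13) and the bounds on $W$,

$$\big\|\partial_tD+A_\varepsilon(V_\varepsilon)\cdot\nabla D-\varepsilon^{-1}LD\big\|\le C(\varepsilon+\|D\|).$$

Pairing with $D$ and using (12) gives $\frac{d}{dt}\|D\|^2\le C(\varepsilon^2+\|D\|^2)$. Hence $\sup_{[0,T]}\|D\|\le C(\varepsilon+\delta_\varepsilon)$. Together with (2), this is (9) for $\sigma=0$. Interpolation with the uniform $H^s$ bound gives (9) for $0<\sigma<s$. ∎

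## References

1. N. Besse, C. Cheverry, *The incompressible limit of the Euler–Maxwell two-fluid system*, arXiv:2511.17159 (2025).
2. N. Besse, C. Cheverry, *The equations of extended magnetohydrodynamics*, SIAM J. Math. Anal. 57 (2025), 4519–4555.
3. N. Besse, C. Cheverry, *The Fast Limit Model associated with the Euler–Maxwell–Two–Fluid system*, arXiv:2607.00749 (2026).
4. J. W. Burby, *Magnetohydrodynamic motion of a two-fluid plasma*, Phys. Plasmas 24 (2017); arXiv:1705.02654.
5. E. C. D'Avignon, P. J. Morrison, M. Lingam, *Derivation of the Hall and extended magnetohydrodynamics brackets*, Phys. Plasmas 23 (2016), 062101.
6. T. Kato, G. Ponce, *Commutator estimates and the Euler and Navier–Stokes equations*, Comm. Pure Appl. Math. 41 (1988), 891–907.
7. S. Klainerman, A. Majda, *Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids*, Comm. Pure Appl. Math. 34 (1981), 481–524.
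8. S. Klainerman, A. Majda, *Compressible and incompressible fluids*, Comm. Pure Appl. Math. 35 (1982), 629–651.
9. M. Lingam, G. Miloshevich, P. J. Morrison, *Concomitant Hamiltonian and topological structures of extended magnetohydrodynamics*, Phys. Lett. A 380 (2016), 2400–2406.
10. R. Lüst, *Über die Ausbreitung von Wellen in einem Plasma*, Fortschr. Phys. 7 (1959), 503–558.
11. A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer, 1984.
12. Y.-J. Peng, S. Wang, *Rigorous derivation of incompressible e-MHD equations from compressible Euler–Maxwell equations*, SIAM J. Math. Anal. 40 (2008), 540–565.
13. S. Schochet, *Fast singular limits of hyperbolic PDEs*, J. Differential Equations 114 (1994), 476–512.
14. M. E. Taylor, *Partial Differential Equations III: Nonlinear Equations*, 2nd ed., Springer, 2011.
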